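\documentclass[12pt,oneside]{amsproc}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Ver}{Vert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zt}{\mathbb{Z}_2}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OSO}{\Omega^{SO}}

\newcounter{stmcounter}[section]
\renewcommand{\thestmcounter}{\thesection.\arabic{stmcounter}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{probl}{Problem}
\newtheorem{prop}[stmcounter]{Proposition}
\newtheorem{lem}[stmcounter]{Lemma}
\newtheorem{cor}[stmcounter]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[stmcounter]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[stmcounter]{Example}
\newtheorem{rem}[stmcounter]{Remark}
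\newtheorem{con}[stmcounter]{Construction}

\begin{document}

\title[Real toric varieties in bordism classes]{Real toric varieties in unoriented and oriented bordism classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{real toric variety, small cover, 2-torus manifold, unoriented bordism, oriented bordism, aspherical manifold, flag complex}
\subjclass[2020]{Primary: 57S12, 57R75, 14M25; Secondary: 57R85, 14P25, 05B35}

\begin{abstract}
We solve the real form of the toric Hirzebruch problem: which bordism classes contain the real locus of a smooth projective toric variety? Every unoriented class does, and the real locus can be chosen aspherical. The same holds for every equivariant bordism class of $n$-manifolds with an effective action of $\mathbb{Z}_2^n$. This strengthens the theorems of Buchstaber--Ray and L\"u--Tan on small covers. An oriented class of positive dimension contains a real toric variety, or a small cover, if and only if it has finite order. Asphericity and orientability cannot be combined: a real toric variety with both properties is a boundary. The proofs replace connected sums, which are not available for varieties, by blow-ups of a single toric variety containing all the required centers.
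\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Let $n\geqslant1$. We consider three families of closed $n$-manifolds with an action of $\Zt^n$, each contained in the previous one.
\begin{enumerate}
\item \emph{2-torus manifolds}: finite disjoint unions of closed connected $n$-manifolds, each with an effective smooth action of $\Zt^n$.
\item \emph{Small covers}~\cite{DJ}: manifolds with a locally standard action whose orbit space is a simple polytope.
\item \emph{Real toric varieties}: in this paper, the real loci of smooth projective toric varieties with the standard real structure.
\end{enumerate}
Manifolds of the last two families are connected. We ask which classes they represent in the unoriented bordism group $\N_n$ and in the oriented bordism group $\OSO_n$.

The question goes back to Hirzebruch, who asked which complex bordism classes contain a connected smooth algebraic variety. The toric version of his problem was studied by Wilfong~\cite{Wilfong1}, who solved it in complex dimensions at most $3$ and obtained partial results in dimension $4$; see the survey~\cite{CLP}. Toric varieties generate the complex bordism ring~\cite{BR}, and even provide polynomial generators~\cite{Wilfong2,SU}. The difficulty is to represent a \emph{sum} of classes by one variety.

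For the topological analogues of toric varieties this difficulty is removed by equivariant connected sums. Buchstaber and Ray~\cite{BR} showed that every class in $\N_n$ contains a small cover; the complex counterpart is proved in~\cite{BPR}. L\"u~\cite{Lu} conjectured that every 2-torus manifold is equivariantly bordant to a small cover, and this was proved by L\"u and Tan~\cite{LT}. However, a connected sum does not preserve the class of toric varieties. In the oriented case, L\"u and Wang~\cite{LW} constructed nonbounding orientable small covers, on the way to nonbounding quasitoric $SU$-manifolds. The question of which $SU$-bordism classes are quasitoric is raised in~\cite{CLP}. To our knowledge, neither its real analogue, on orientable small covers, nor the corresponding questions for real toric varieties have been answered before. Our result answers them.

\begin{thm}\label{thmMain}
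The following statements hold for every $n\geqslant1$.
\begin{enumerate}
\item Every $n$-dimensional 2-torus manifold is equivariantly bordant to an aspherical real toric variety.
\item Every class in $\N_n$ contains an aspherical real toric variety.
\item For a class $x\in\OSO_n$ the following are equivalent:
\begin{enumerate}
\item $x$ contains an oriented real toric variety;
\item $x$ contains an oriented small cover;
\item $x$ has finite order.
\end{enumerate}
\item A real toric variety which is both orientable and aspherical represents zero in $\OSO_n$.
\end{enumerate}
\end{thm}

The idea of the proof is as follows. Blowing up a submanifold adds the class of a projective bundle to the bordism class. For a toric center, this class depends only on the star of a cone, with the lattice vectors reduced modulo $2$. The integer lifts of these vectors can be chosen so that the star is arbitrarily thin. Hence any finite collection of stars fits disjointly into one projective fan. The groups in question are finite, so we can fit in a star for each of their generators. Blowing up a suitable subset of the centers then gives any prescribed class.

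Several ingredients are known. Blow-ups were used to adjust Milnor numbers of toric varieties in~\cite{Wilfong2,SU}, and Hodge numbers modulo an integer in~\cite{PS}. The description of 2-torus manifolds by cycles, and the fact that towers of projective bundles generate their bordism group, are due to L\"u and Tan~\cite{LT}; see also~\cite{CLT}. The characteristic numbers of the projective bundles used in item~3 were computed by Stong~\cite{StongFib}.

Section~\ref{secDefs} collects definitions and known facts. In Section~\ref{secStars} we place prescribed stars into a projective fan. Items 1 and 2 of Theorem~\ref{thmMain} are proved in Section~\ref{secUnoriented}, and items 3 and 4 in Section~\ref{secOriented}.

\section{Definitions}\label{secDefs}

\subsection{Fans}

All fans are rational and simplicial. We identify a cone with the set of its primitive generators. Thus a fan $\Sigma$ in $\R^n$ is also a simplicial complex on a vertex set $\Ver\Sigma\subset\Z^n$. It is \emph{nonsingular} if every cone is a part of a basis of $\Z^n$. It is \emph{flag} if every set of pairwise adjacent vertices is a cone. We write $V=\Z^n/2\Z^n=\Zt^n$ and denote by $\bar v\in V$ the reduction of $v\in\Z^n$.

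\begin{defin}\label{defHeight}
Let all maximal cones of a fan $\Sigma$ in $\R^n$ have dimension $n$. A \emph{height function} is a map $h\colon\Ver\Sigma\to\R$ with the following property. For every maximal cone $\sigma$, the linear function $\ell_\sigma$ which agrees with $h$ on $\sigma$ satisfies $\ell_\sigma(v)<h(v)$ for all vertices $v\notin\sigma$.
\end{defin}

A complete fan which has a height function is called \emph{projective}. Nonsingular projective fans $\Sigma$ correspond to smooth projective toric varieties $X_\Sigma$. We denote the real locus of $X_\Sigma$ by $M_\Sigma$.

Stellar subdivisions preserve projectivity. The stellar subdivision of a nonsingular fan at the vector $\sum_{v\in\tau}v$ is nonsingular, and we call it the \emph{blow-up of the cone} $\tau$. It corresponds to blowing up the invariant subvariety of codimension $|\tau|$ defined by $\tau$. Every fan can be made nonsingular by stellar subdivisions which keep all its nonsingular cones \cite[Thm.~11.1.9]{CLS}.

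\begin{rem}\label{remEdge}
The blow-up of a two-dimensional cone $\{a,b\}$ in a flag fan is flag. Indeed, consider a set of pairwise adjacent vertices of the new fan. It does not contain both $a$ and $b$. If it does not contain $a+b$, it is an old cone which was not subdivided. If it does, then its other vertices, together with $a$ and $b$, are pairwise adjacent in the old fan. They form a cone, whose subdivision contains the given set.
\end{rem}

\begin{con}\label{conTwisted}
Let $\Phi'$ and $\Phi''$ be nonsingular projective fans in $\R^p$ and $\R^q$, and let $f\colon\Ver\Phi''\to\Z^p$ be any map. Extend $f$ linearly over the cones of $\Phi''$. The homeomorphism $(y,x)\mapsto(y+f(x),x)$ takes $\Phi'\times\Phi''$ to a complete nonsingular fan, the \emph{twisted product}. Its vertices are $(v',0)$ and $(f(v''),v'')$. As a complex it is the join of $\Phi'$ and $\Phi''$, so it is flag if both factors are flag.

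The twisted product is projective. Indeed, let $h'$ and $h''$ be height functions of the factors, and use the heights $h'$ and $Ch''$. At the vertices of the first kind, the inequalities of Definition~\ref{defHeight} are those for $h'$. At the vertices of the second kind they read $C(h''(v'')-\ell''(v''))+O(1)>0$, where $\ell''$ is the linear function of the corresponding cone of $\Phi''$. They hold for large $C$.
\end{con}

\subsection{Real toric varieties}

The manifold $M_\Sigma$ is the small cover over a simple polytope with normal fan $\Sigma$, with characteristic function $v\mapsto\bar v$. We use the following properties.

\begin{prop}\label{propKnown}
Let $\Sigma$ be a nonsingular projective fan.
\begin{enumerate}
\item \cite{DJ} Fixed points of $V$ in $M_\Sigma$ correspond to maximal cones $\sigma$. The elements of $V$ which act by reflections on the tangent space at such a point are $\bar v$, $v\in\sigma$.
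\item \cite{DJ} The group $H^1(M_\Sigma;\Zt)$ is spanned by the classes $D_v$, $v\in\Ver\Sigma$, dual to the invariant hypersurfaces. For every linear map $\alpha\colon V\to\Zt$ we have $\sum_v\alpha(\bar v)D_v=0$.
\item \cite{NN} $M_\Sigma$ is orientable if and only if there is a linear map $\varepsilon\colon V\to\Zt$ with $\varepsilon(\bar v)=1$ for all $v\in\Ver\Sigma$.
\item \cite{DJS} $M_\Sigma$ is aspherical if and only if $\Sigma$ is flag.
\end{enumerate}
\end{prop}

\subsection{The cycle of a 2-torus manifold}

\begin{con}\label{conCycle}
Consider the commutative $\Zt$-algebra with generators $[v]$, $v\in V\setminus\{0\}$, and relations $[v]^2=0$. For a set $S$ of nonzero vectors put $[S]=\prod_{v\in S}[v]$. Let $d$ be the derivation with $d[v]=1$. It is the simplicial boundary operator, so $d^2=0$. Elements of its kernel are called \emph{cycles}.

Let $x$ be a fixed point of a 2-torus manifold $M$. The representation $T_xM$ is faithful, so it is a sum of $n$ characters which form a basis of $V^*$. In particular, $x$ is isolated. The dual basis $B_x\subset V$ consists exactly of the elements acting on $T_xM$ by reflections, and it determines the representation. We set
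\[
c(M)=\sum_x[B_x].
\]
By Proposition~\ref{propKnown}, $c(M_\Sigma)=\sum_\sigma[\bar\sigma]$, the sum over all maximal cones.
\end{con}

A theorem of Stong~\cite{StongEq} states that two closed $V$-manifolds of the same dimension with finite fixed sets are equivariantly bordant if every representation occurs in them, as a tangent representation, the same number of times modulo $2$. In our notation this reads as follows.

\begin{prop}[\cite{StongEq}]\label{propStong}
If $c(M)=c(M')$, then the 2-torus manifolds $M$ and $M'$ are equivariantly bordant.
\end{prop}

\begin{lem}[\cite{LT}]\label{lemCycle}
For every 2-torus manifold $M$, the element $c(M)$ is a cycle.
\end{lem}

\begin{proof}
Let $T$ be a set of $n-1$ vectors. The coefficient of $[T]$ in $dc(M)$ counts the fixed points $x$ with $T\subset B_x$. For such $x$, the component through $x$ of the fixed set of $\langle T\rangle$ is a circle. The group $V/\langle T\rangle$ acts on it nontrivially, so the circle contains exactly one more fixed point $y$. For $v\in T$, the component of the fixed set of $v$ which contains this circle is a hypersurface. Hence $T\subset B_y$, and the points being counted come in pairs.
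\end{proof}

\section{Fans with prescribed stars}\label{secStars}

In this section $n\geqslant2$.

\begin{defin}\label{defGerm}
A \emph{germ} $(a,b,\Phi,\lambda)$ consists of linearly independent vectors $a,b\in V$, a nonsingular projective fan $\Phi$ in $\R^{n-2}$, and a map $\lambda\colon\Ver\Phi\to V$. We require that, under some isomorphism $V/\langle a,b\rangle\cong\Zt^{n-2}$, each $\lambda(v)$ is mapped to $\bar v$.

A two-dimensional cone $\tau$ of a nonsingular fan \emph{realizes} the germ if $\bar\tau=\{a,b\}$, and the quotient of the star of $\tau$ by the span of $\tau$ can be identified with $\Phi$ so that the vertex lying over $v$ reduces to $\lambda(v)$ modulo $2$.
\end{defin}

\begin{prop}\label{propStars}
Let $(a_i,b_i,\Phi_i,\lambda_i)$, $i=1,\ldots,N$, be germs. There is a nonsingular projective fan $\Sigma$ in $\R^n$ with cones $\tau_1,\ldots,\tau_N$ which realize these germs and whose stars have pairwise disjoint vertex sets. If all $\Phi_i$ are flag, then $\Sigma$ can be chosen flag.
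\end{prop}

\begin{proof}
\textbf{I. Thin stars.} Fix one germ $(a,b,\Phi,\lambda)$. Since $GL_n(\Z)\to GL_n(\Zt)$ is onto, there is a basis $e_1,\ldots,e_n$ of $\Z^n$ such that $\bar e_1=a$, $\bar e_2=b$, and $\bar e_3,\ldots,\bar e_n$ are mapped to the standard basis of $\Zt^{n-2}$. For a vertex $v=(v_3,\ldots,v_n)$ of $\Phi$ choose $\alpha_v,\beta_v\in\{0,1\}$ so that
\[
\tilde v=\alpha_ve_1+\beta_ve_2+v_3e_3+\cdots+v_ne_n
\]
reduces to $\lambda(v)$. For an integer $m>0$ put $\tau=\{e_1,\,e_2+2me_1\}$. Let $\Delta$ consist of the cones
\[
\tau\cup\{\tilde v+2me_1\mid v\in\varphi\},\qquad \varphi\in\Phi,
\]
and their faces. As in Construction~\ref{conTwisted}, $\Delta$ is the image of $\tau\times\Phi$ under a piecewise linear shear. So it is a nonsingular fan, it covers a neighborhood of the relative interior of $\tau$, and $\tau$ realizes the germ. A height function of $\Phi$, extended by zero on $\tau$, is a height function of $\Delta$, since all the functions $\ell_\sigma$ are pulled back from $\R^{n-2}$. As $m\to\infty$, the directions of all vertices of $\Delta$ tend to the direction of $e_1$.

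Apply this to each germ, obtaining fans $\Delta_i$, height functions $h_i$ and vectors $e_1^{(i)}$. In the choice of a basis, $e_1$ may be replaced by $e_1+2ke_2$ for any $k\in\Z$. So we may assume that the directions of $e_1^{(1)},\ldots,e_1^{(N)}$ are distinct.

\textbf{II. A projective fan containing all the stars.} Choose a projective fan $\Sigma_0$ such that the vectors $e_1^{(i)}$ lie in the interiors of distinct maximal cones $\sigma_i$. The face fan of a generic rational simplicial polytope with sufficiently small facets has this property. Take $m$ so large that all vertices of $\Delta_i$ lie in the interior of $\sigma_i$, for every $i$.

Extend $h_i$ to the vertices of $\sigma_i$ by a large constant. For every maximal cone $\delta$ of $\Delta_i$, the inequality $\ell_\delta(v)<h_i(v)$ then holds for all $v\in(\Ver\Delta_i\cup\sigma_i)\setminus\delta$. It survives a small generic perturbation of $h_i$. The perturbed heights define a regular triangulation of the vector configuration $\Ver\Delta_i\cup\sigma_i$, which subdivides the cone $\sigma_i$ and contains $\Delta_i$. Proper faces of $\sigma_i$ are not subdivided, because they contain no additional vectors.

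Let $g_i$ be the convex piecewise linear function on $\sigma_i$ defining this triangulation. After subtracting a linear function, $g_i$ vanishes on the boundary of $\sigma_i$, and we extend it by zero to $\R^n$. Let $\Sigma_1$ be obtained from $\Sigma_0$ by subdividing all $\sigma_i$ in this way. If $g_0$ is a strictly convex piecewise linear function on $\Sigma_0$, then $g_0+\epsilon\sum_{i=1}^Ng_i$ is strictly convex on $\Sigma_1$ for small $\epsilon>0$. Thus $\Sigma_1$ is projective.

\textbf{III. Resolution.} Make $\Sigma_1$ nonsingular by stellar subdivisions which keep its nonsingular cones. The resulting projective fan $\Sigma_2$ contains all $\Delta_i$. The star of $\tau_i$ in any fan containing $\Delta_i$ is $\Delta_i$, because $\Delta_i$ covers a neighborhood of the relative interior of $\tau_i$. This proves the first statement.

\textbf{IV. Flagness.} Suppose that all $\Phi_i$ are flag. Then the subcomplex $\Delta_*=\bigsqcup_i\Delta_i$ is flag. Blow up all cones of $\Sigma_2$ which do not belong to $\Delta_*$, in order of decreasing dimension. We get a nonsingular projective fan $\Sigma\supset\Delta_*$. Writing $b_\rho=\sum_{v\in\rho}v$, its cones are
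\[
\delta\cup\{b_{\rho_1},\ldots,b_{\rho_k}\},\qquad \delta\in\Delta_*,\quad \rho_j\in\Sigma_2\setminus\Delta_*,\quad \delta\subset\rho_1\subset\cdots\subset\rho_k,
\]
where $\delta$ may be empty and $k$ may be zero. Consider a set of pairwise adjacent vertices of $\Sigma$. Those which lie in $\Delta_*$ are pairwise adjacent in $\Delta_*$, so they form a cone $\delta\in\Delta_*$. The others are $b_\rho$ for pairwise comparable cones $\rho$, each containing $\delta$. Hence the set is a cone, and $\Sigma$ is flag.
\end{proof}

\section{Unoriented and equivariant bordism}\label{secUnoriented}

We first find generators of the space of cycles which can be added by blowing up two-dimensional cones.

\begin{defin}\label{defTower}
Let $U\subseteq V$ be a subspace. A \emph{$U$-basis} is a subset of $V$ which is mapped bijectively to a basis of $V/U$. Let $Z(U)$ be the space of cycles which are sums of monomials $[B]$ over $U$-bases $B$. A \emph{$U$-circuit} is a set of at least two vectors whose sum lies in $U$ and whose proper subsets are linearly independent modulo $U$.

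A \emph{$U$-tower} is a sequence $(S_1,\ldots,S_r)$ such that $S_j$ is a $U_{j-1}$-circuit for every $j$ and $U_r=V$, where $U_j=U+\langle S_1\cup\cdots\cup S_j\rangle$. The sets $S_j$ are called its \emph{stages}. They are disjoint, since $S_j\subset U_j\setminus U_{j-1}$. The \emph{cycle of the tower} is $d[S_1]\cdots d[S_r]\in Z(U)$.
\end{defin}

For $U=0$ the next lemma is essentially the generation theorem of~\cite{LT}. It is also a form of Bj\"orner's description of the homology of matroid complexes~\cite{Bjorner}. We include a proof.

\begin{lem}\label{lemTowers}
Let $E$ be a $U$-basis. Every $z\in Z(U)$ is a sum of cycles of $U$-towers, all of whose vectors occur in $z$ or belong to $E$.
\end{lem}

\begin{proof}
We use induction on $\dim V/U$. If $U=V$, then $Z(U)$ is spanned by $1$, the cycle of the empty tower. For $U\neq V$ we use a second induction, on the number of vectors outside $E$ which occur in $z$. If there are none, then $z=0$, because $d[E]\neq0$.

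Otherwise take such a vector $v$, and write $z=[v]z'+z''$, where $v$ does not occur in $z'$ and $z''$. The equation $dz=0$ gives $dz'=0$. So $z'\in Z(U')$, where $U'=U+\langle v\rangle$. The set $E$ contains a $U'$-basis. By induction, $z'$ is a sum of cycles of $U'$-towers whose vectors occur in $z'$ or belong to $E$.

Let $(S_1,\ldots,S_r)$ be one of these towers, let $t$ be its cycle, and put $W_i=U+\langle S_1\cup\cdots\cup S_i\rangle$. The sum of the vectors of $S_i$ lies in $W_{i-1}+\langle v\rangle$. As long as $v\notin W_i$, this sum lies in $W_{i-1}$, and so $S_i$ is a $W_{i-1}$-circuit. There are two cases.
\begin{enumerate}
\item Suppose that $v\in W_r$, and let $j$ be the least index with $v\in W_j$. Then $\dim W_j/W_{j-1}=|S_j|$. Hence $S_j$ is independent modulo $W_{j-1}$, and its sum is congruent to $v$. Replacing $S_j$ by $S_j\cup\{v\}$ gives a $U$-tower.
\item Suppose that $v\notin W_r$. Then $W_r$ is a hyperplane. Choose $e\in E\setminus W_r$. Appending the stage $\{v,e\}$ gives a $U$-tower.
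\end{enumerate}
In both cases the cycle of the new tower is $[v]t$ plus terms not containing $v$. Subtracting all these cycles from $z$ removes $v$ and introduces no new vectors outside $E$.
\end{proof}

\begin{lem}\label{lemShort}
The space $Z(0)$ is spanned by the cycles of $0$-towers whose stages have two or three elements. The first stage of such a tower has the form $\{a,b,a+b\}$.
\end{lem}

\begin{proof}
Let a stage $S$ be a $U$-circuit with $|S|\geqslant4$. Write $S=\{u,v\}\sqcup R$ and $w=u+v$. Expanding both sides shows that
\[
d[S]=d[\{u,v,w\}]\cdot d[R]+d[R\cup\{w\}]\cdot d[\{u,v\}].
\]
Here $\{u,v,w\}$ is a $U$-circuit and $R$ is a $(U+\langle u,v\rangle)$-circuit. Likewise, $R\cup\{w\}$ is a $U$-circuit and $\{u,v\}$ is a $(U+\langle R\rangle)$-circuit. So each summand replaces $S$ by two consecutive smaller stages, and the first statement follows from Lemma~\ref{lemTowers} by repetition. The second holds because two distinct vectors cannot have sum zero.
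\end{proof}

\begin{lem}\label{lemPentagon}
Let $(S_1,\ldots,S_r)$ be a tower as in Lemma~\ref{lemShort}, with $S_1=\{a,b,a+b\}$. There is a germ $(a,b,\Phi,\lambda)$ such that $\Phi$ is flag and
\begin{equation}\label{eqLink}
\sum_\varphi[\lambda(\varphi)]=d[S_2]\cdots d[S_r],
\end{equation}
where $\varphi$ runs over the maximal cones of $\Phi$.
\end{lem}

\begin{proof}
To each stage $S_j$, $j\geqslant2$, we assign a flag nonsingular projective fan with labelled vertices. If $S_j=\{u,v\}$, take the complete fan in $\R$ and label its vertices $1$ and $-1$ by $u$ and $v$. If $S_j=\{u,v,w\}$, take the complete fan in $\R^2$ with the following five vertices and labels:
\[
\begin{array}{c|ccccc}
\text{vertex}&(1,0)&(1,1)&(0,1)&(-1,0)&(0,-1)\\ \hline
\text{label}&u&w&v&u&v
\end{array}
\]
In both cases the sum of the labelled maximal cones is $d[S_j]$. For the pentagon it equals $[u][w]+[w][v]+3[u][v]$.

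Take the vector $u$ from each stage of size two, and the vectors $u,v$ from each stage of size three other than $S_1$. They form a basis of $V/\langle a,b\rangle$, which identifies this space with $\Zt^{n-2}$. In these coordinates, the label of a vertex of the $j$-th fan agrees with the reduction of the vertex, up to the coordinates of the earlier stages. Let $\Phi$ be the iterated twisted product of the fans, with the twisting maps chosen to lift these remaining coordinates. Then the labels define a germ. As a complex, $\Phi$ is the join of the factors. Hence it is flag and satisfies~\eqref{eqLink}.
\end{proof}

\begin{prop}\label{propAllCycles}
For every $z\in Z(0)$ there is a flag nonsingular projective fan $\Sigma'$ with $c(M_{\Sigma'})=z$.
\end{prop}

\begin{proof}
For $n=1$ we have $Z(0)=0$, and $\RP^1$ is the required variety. Let $n\geqslant2$. There are finitely many towers as in Lemma~\ref{lemShort}; let $t_1,\ldots,t_N$ be their cycles. Apply Proposition~\ref{propStars} to the germs given by Lemma~\ref{lemPentagon}. We get a flag nonsingular projective fan $\Sigma$ with cones $\tau_1,\ldots,\tau_N$.

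Suppose that $\tau_i$ realizes $(a,b,\Phi,\lambda)$. The blow-up of $\tau_i$ replaces each term $[a][b][\lambda(\varphi)]$ coming from its star by $([a][a+b]+[b][a+b])[\lambda(\varphi)]$. By~\eqref{eqLink}, it adds $t_i$ to $c(M_\Sigma)$. It does not change the stars of the other cones $\tau_j$.

By Lemmas~\ref{lemCycle} and~\ref{lemShort}, $z+c(M_\Sigma)=\sum_{i\in I}t_i$ for some subset $I\subseteq\{1,\ldots,N\}$. Let $\Sigma'$ be obtained by blowing up the cones $\tau_i$, $i\in I$. Then $c(M_{\Sigma'})=z$, and $\Sigma'$ is flag by Remark~\ref{remEdge}.
\end{proof}

\begin{proof}[Proof of items 1 and 2 of Theorem~\ref{thmMain}]
Let $M$ be a 2-torus manifold. By Lemma~\ref{lemCycle}, Proposition~\ref{propAllCycles} applies to $z=c(M)$. The resulting variety is aspherical by Proposition~\ref{propKnown}, and equivariantly bordant to $M$ by Proposition~\ref{propStong}. This proves item 1. Item 2 follows, since every class in $\N_n$ contains a small cover~\cite{BR}.
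\end{proof}

\section{Oriented bordism}\label{secOriented}

\subsection{Torsion classes and projective bundles}

Let $\partial\colon\N_{n+1}\to\N_n$ send a manifold to a hypersurface dual to $w_1$. Such a hypersurface is orientable. Let $\W\subset\N_*$ consist of the classes all of whose Stiefel--Whitney numbers involving $w_1^2$ vanish. Let $s_k\colon\N_k\to\Zt$ be the characteristic number given by the sum of the $k$-th powers of the Stiefel--Whitney roots. It vanishes on decomposable classes. Call $k$ \emph{admissible} if neither $k$ nor $k+1$ is a power of $2$; in particular, $k\geqslant5$. We need the following results of Wall.

\begin{prop}[\cite{Wall}; see also~\cite{StongNotes}]\label{propWall}\hfill
\begin{enumerate}
\item $\W$ is a polynomial subalgebra of $\N_*$. It has one generator in each admissible degree, and its other generators are $[\RP^{2^j}]^2=[\CP^{2^j}]$, $j\geqslant1$.
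\item The forgetful map $\OSO_n\to\N_n$ is injective on $\Tors\OSO_n$, and the image of this subgroup is $\partial\W_{n+1}$.
\end{enumerate}
\end{prop}

By a \emph{split $\RP^3$-bundle} we mean the projectivization $P(\xi)$ of a sum $\xi=L_1\oplus\cdots\oplus L_4$ of real line bundles over a closed manifold $B$. Its tangent bundle is stably isomorphic to $TB\oplus(H\otimes\xi)$, where $H$ is the tautological line bundle. Since $\xi$ has even rank,
\begin{equation}\label{eqW1}
w_1(P(\xi))=w_1(B)+w_1(\xi)
\end{equation}
is pulled back from the base.

\begin{lem}\label{lemGenerators}
For every admissible $k$ there is a $k$-dimensional split $\RP^3$-bundle whose class $y_k$ lies in $\W$ and satisfies $s_k(y_k)=1$.
\end{lem}

\begin{proof}
Let $B=\RP^{a_1}\times\cdots\times\RP^{a_4}$ with $\sum a_i=k-3$, and let $L_i$ be the tautological bundle of the $i$-th factor. For $P=P(\xi)$ we have Stong's formula~\cite{StongFib}
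\begin{equation}\label{eqStong}
s_k[P]=\sum_{i=1}^4\binom{k-1}{a_i}\pmod 2.
\end{equation}
Indeed, put $l_i=w_1(L_i)$ and $\eta=w_1(H)$. Then $s_k[P]=\sum_i\langle(\eta+l_i)^k,[P]\rangle$. The push-forward of $(\eta+l_i)^k$ to $B$ is the top degree part of $\prod_{j\neq i}(1+l_i+l_j)^{-1}$. The coefficient of $\prod_{j\neq i}l_j^{a_j}$ in this product is $(1+l_i)^{-(k-a_i)}$, and the coefficient of $l_i^{a_i}$ in the latter series is $\binom{k-1}{a_i}$.

Suppose that~\eqref{eqStong} vanishes for all $(a_1,\ldots,a_4)$. Comparing the tuples $(i,0,k-3-i,0)$ and $(i-1,1,k-3-i,0)$ gives $\binom ki\equiv k\pmod2$ for $1\leqslant i\leqslant k-3$. Since $k\geqslant5$, symmetry extends this to all $0<i<k$. These binomial coefficients are all even only if $k$ is a power of $2$, and all odd only if $k+1$ is a power of $2$. Both cases are excluded, so $s_k[P]=1$ for some $P$.

Let $\theta$ generate $H^1(\RP^1;\Zt)$, and let $B'\subset B\times\RP^1$ be a hypersurface dual to the class $u=w_1(B)+w_1(\xi)+\theta$. By~\eqref{eqW1}, the manifold $P'=P(\xi|_{B'})$ is a hypersurface in $P\times\RP^1$ dual to $w_1(P)+\theta$. Hence $w_1(P')=\theta$, so $w_1(P')^2=0$ and $[P']\in\W$. Finally,
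\[
s_k[P']=s_k[P]+\langle u^{k+1},[P\times\RP^1]\rangle=1,
\]
because $u$ comes from a manifold of dimension $k-2$. Put $y_k=[P']$.
\end{proof}

\begin{con}\label{conQ}
For a closed manifold $B$ with real line bundles $L_1,L_2$, set
\[
Q(B,L_1,L_2)=P\bigl(L_1\oplus L_2\oplus(\det TB\otimes L_1\otimes L_2)\oplus\R\bigr).
\]
Every orientable split $\RP^3$-bundle has this form. Indeed, tensoring $\xi$ with $L_4$ makes the last summand trivial, and then~\eqref{eqW1} determines the third summand. The construction extends over bordisms of triples $(B,L_1,L_2)$. So it defines a homomorphism $\N_{n-3}(\RP^\infty\times\RP^\infty)\to\N_n$.
\end{con}

\begin{prop}\label{propTorsion}
The image in $\N_n$ of any torsion class of $\OSO_n$ is a sum of classes $[Q(B,L_1,L_2)]$ in which $B$ is a real toric variety.
\end{prop}

\begin{proof}
The classes $y_k$ are indecomposable. By Proposition~\ref{propWall}, they generate $\W$ together with the classes $[\CP^{2^j}]$. A monomial in the latter classes contains an orientable manifold, so it is annihilated by $\partial$. Any other monomial is a multiple of some $y_k$, so it contains a split $\RP^3$-bundle. By~\eqref{eqW1}, a hypersurface dual to $w_1$ in this bundle can be obtained by restricting the bundle to a hypersurface of the base. Thus $\partial\W$ is spanned by orientable split $\RP^3$-bundles, that is, by manifolds $Q(B,L_1,L_2)$.

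The $\N_*$-module $\N_*(\RP^\infty\times\RP^\infty)$ is generated by the products $\RP^i\times\RP^j$, see~\cite{CF}. By item 2 of Theorem~\ref{thmMain}, every triple $(B,L_1,L_2)$ is therefore bordant to a disjoint union of triples whose bases are real toric varieties. It remains to apply Proposition~\ref{propWall}(2).
\end{proof}

\subsection{Orientable real toric varieties}

\begin{proof}[Proof of item 3 of Theorem~\ref{thmMain}]
Clearly (a) implies (b). A small cover is connected and has an involution which acts by a reflection near a fixed point. On an oriented small cover this involution reverses the orientation, so $2x=0$. Hence (b) implies (c).

Let $x$ have finite order. If $x=0$, take $(\RP^1)^n$. Otherwise $n\geqslant5$. By Proposition~\ref{propTorsion}, the image of $x$ in $\N_n$ is
\[
\sum_{i=1}^N[Q(B_i,L_{i1},L_{i2})],\qquad B_i=M_{\Phi_i},
\]
where $\Phi_i$ are nonsingular projective fans in $\R^{n-3}$. Using Proposition~\ref{propKnown}(2), write
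\[
w_1(L_{i1})=\sum_v\alpha_i(v)D_v,\qquad w_1(L_{i2})=\sum_v\beta_i(v)D_v.
\]
In $\Zt^{n-1}=\Zt^2\oplus\Zt^{n-3}$ let $a,b$ be the first two basis vectors, and put $\lambda_i(v)=(\alpha_i(v),\beta_i(v),\bar v)$. Apply Proposition~\ref{propStars}, in dimension $n-1$, to the germs $(a,b,\Phi_i,\lambda_i)$. We get a smooth projective toric variety $Y$ of dimension $n-1$ with pairwise disjoint invariant subvarieties $Z_i\cong X_{\Phi_i}$ of codimension $2$.

The subvariety $Z_i$ is the intersection of the two invariant divisors given by the vertices of $\tau_i$. The divisors given by vertices outside the star of $\tau_i$ do not meet $Z_i$. Restrict to $B_i=Z_i(\R)$ the relations of Proposition~\ref{propKnown}(2) for the first two coordinate functions. They show that the normal bundle of $B_i$ in $Y(\R)$ is $L_{i1}\oplus L_{i2}$.

Now consider the smooth projective toric variety $X=\mathbb{P}(\mathcal{O}_Y\oplus K_Y)$, where $K_Y$ is the canonical bundle. Its real locus is the projectivization of $\R\oplus\det TY(\R)$, so
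\[
w_1(X(\R))=w_1(Y(\R))+w_1(\det TY(\R))=0.
\]
Also, $X(\R)$ is a circle bundle with structure group $O(2)$, so it bounds a disc bundle. Embed $Y$ in $X$ as an invariant section. The normal bundle of $Y(\R)$ is $\det TY(\R)$. Therefore the normal bundle of $B_i$ in $X(\R)$ is
\[
\nu_i=L_{i1}\oplus L_{i2}\oplus(\det TB_i\otimes L_{i1}\otimes L_{i2}).
\]

Let $X'$ be the blow-up of $X$ along $Z_1,\ldots,Z_N$. It is a smooth projective toric variety. Each new vertex of its fan is the sum of three old vertices, so $X'(\R)$ is orientable by Proposition~\ref{propKnown}(3). Blowing up a submanifold with normal bundle $\nu$ adds $[P(\nu\oplus\R)]$ to the unoriented bordism class. Hence
\[
[X'(\R)]=[X(\R)]+\sum_i[P(\nu_i\oplus\R)]=\sum_i[Q(B_i,L_{i1},L_{i2})]\in\N_n.
\]
Give $X'(\R)$ either orientation. Its oriented class has finite order, by the first paragraph, and has the same image in $\N_n$ as $x$. By Proposition~\ref{propWall}(2), it equals $x$.
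\end{proof}

For the last item we recall a part of toric Mori theory.

\begin{prop}[\cite{Reid}; see also~\cite{Casagrande}]\label{propReid}
Let $\Sigma$ be a nonsingular projective fan. The cone of curves of $X_\Sigma$ is spanned by finitely many extremal rays. Each of them is generated by a class corresponding to a relation
\[
u_1+\cdots+u_k=m_1v_1+\cdots+m_lv_l
\]
between vertices, where $\{u_1,\ldots,u_k\}$ is a minimal non-face of $\Sigma$ and the $m_j$ are positive integers. The anticanonical degree of this class is $k-\sum m_j$. If $l=0$, the contraction of the ray is a toric $\mathbb{P}^{k-1}$-bundle over a smooth toric variety.
\end{prop}

\begin{proof}[Proof of item 4 of Theorem~\ref{thmMain}]
Let $M_\Sigma$ be orientable and aspherical. The anticanonical class of $X_\Sigma$ is the sum of all invariant divisors, so it has positive degree on a complete intersection curve of very ample divisors. Hence some extremal relation satisfies $k-\sum m_j>0$. Since $\Sigma$ is flag, $k=2$. Applying the function $\varepsilon$ of Proposition~\ref{propKnown}(3) to the relation shows that $\sum m_j$ is even. Thus $l=0$, and $X_\Sigma$ is a toric $\mathbb{P}^1$-bundle. So $M_\Sigma$ is a circle bundle, and it represents zero in $\N_n$. Its oriented class has finite order, and therefore vanishes by Proposition~\ref{propWall}(2).
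\end{proof}

\begin{ex}
The group $\OSO_5\cong\N_5\cong\Zt$ is generated by $P(L\oplus\R^3)$, where $L$ is the tautological bundle over $\RP^2$. This real toric variety is orientable by~\eqref{eqW1} and does not bound by~\eqref{eqStong}. By Theorem~\ref{thmMain}, its unoriented class also contains aspherical real toric varieties, and none of them is orientable.
\end{ex}

Our proofs use the finiteness of $\N_n$ and $\Tors\OSO_n$, so they do not settle the complex problem studied in~\cite{Wilfong1}. They also give no good bound on the size of the fans. Finally, projectivity is essential in the proof of item 4. This leaves the following questions.

\begin{probl}
What is the least number $m(n)$ such that every class in $\N_n$ contains a real toric variety whose fan has at most $m(n)$ vertices?
\end{probl}

\begin{probl}
Can the real locus of a smooth complete nonprojective toric variety be orientable, aspherical and nonbounding?
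\end{probl}

\end{document}
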